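\documentclass[a4paper, 10pt, oneside, reqno]{amsart}

\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{tikz-cd}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dgm}{dgm}
\DeclareMathOperator{\hproj}{h-proj}
\DeclareMathOperator{\ev}{ev}
\newcommand{\D}{\mathsf D}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lotimes}{\otimes^{\mathbb L}}
\newcommand{\cat}{\mathscr}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}

\newtheorem*{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
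\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Derived injectives and deformations of t-structures: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Genovese, Lowen and Van den Bergh proved that a deformation of a dg-category of derived injectives is again such a dg-category, and that it induces a deformation of the associated t-structure. We give a short proof which uses only dg-modules and their resolutions. Coherence is lifted by means of the tensor powers of the fibre of the base morphism, and the deformed t-structure is identified by dualizing into one h-injective bimodule. The proof needs fewer assumptions on the base, and those that remain are invariant under quasi-isomorphism.
\end{abstract}

\maketitle
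\tableofcontents

\section{Introduction}

\subsection{Context}
Lowen and Van den Bergh \cite{LV} showed that the flat deformations of an abelian category with enough injectives correspond to those of its category of injectives. Together with Genovese, they extended this picture to t-structures. The category of injectives is then replaced by a \emph{dg-category of derived injectives}: a homotopically locally coherent dg-category $\bJ$ with $H^0(\bJ)$ Karoubian. In \cite{GLV1} they attach to $\bJ$ a pretriangulated dg-category with a t-structure, which we denote by $\cat T(\bJ)$. It is the opposite of the dg-category of h-projective left $\bJ$-modules whose cohomology is bounded above and finitely presented in each degree.

The main theorem of \cite{GLV2} (Theorem~4 there) says that $\cat T$ takes deformations to deformations. On the side of derived injectives, a deformation along $R\to S$ is a lift under $S\lotimes_R-$. On the side of t-structures, it is a lift under the coextension of scalars $\cat A\mapsto\cat A_{(S)}=\mathbb R\!\Hom_R(S,\cat A)$. The theorem is one half of the deformation equivalence completed in \cite{GLSV}. We prove it in the following form.

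\begin{introtheorem}[cf. Proposition \ref{prop:lifting} and Theorem \ref{thm:main}]
Let $\theta\colon R\to S$ be a morphism of commutative dg-rings strictly concentrated in nonpositive degrees, with homotopy fibre $K\to R$. Assume that:
\begin{enumerate}
\item[(A)] the $R$-module $K$ has a semi-free resolution with finitely many generators in each degree and none in positive degrees;
\item[(B)] the derived tensor power $K^{\otimes n}\to R$ is zero in $\D(R)$ for some $n\geq1$.
\end{enumerate}
Let $\bJ$ be an $S$-linear dg-category of derived injectives, and let $\bI$ be an $R$-linear dg-category with an $S$-linear quasi-equivalence $S\lotimes_R\bI\cong\bJ$. Then $\bI$ is a dg-category of derived injectives, and restriction of modules induces a t-exact $S$-linear quasi-equivalence
\[
\cat T(\bJ)\xrightarrow{\ \sim\ }\cat T(\bI)_{(S)}.
\]
\end{introtheorem}

The assumptions on $\theta$ made in \cite{GLV2} imply (A) and (B) (Lemma \ref{lem:hypotheses}), so this contains the original statement.

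The only earlier proof that we know is the one in \cite{GLV2}. For the first assertion, it factors $\theta$ into square-zero extensions, checks that the factors inherit the hypotheses, and lifts the defining properties of $\bJ$ with the help of results from \cite{GLV1,LV}. For the second, it constructs truncation quasi-functors and a t-structure on dg-categories of quasi-functors. It then establishes the universal property of coextension, and shows in turn that coextension is compatible with module categories, with finiteness conditions and with opposite categories.

None of these steps is needed here, and only definitions are taken from \cite{GLV1,GLV2}. Two arguments do the work.
\begin{itemize}
\item By (B), any module $M$ is a direct summand of an iterated extension of the modules $K^{\otimes j}\lotimes_RS\lotimes_RM$ with $0\leq j<n$. Modules with \emph{coherent} cohomology form a thick subcategory over any dg-category. Hence coherence passes directly from $\bJ$ to $\bI$, without intermediate base rings.
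\item The comparison between modules over $\bI$ and objects of $\cat T(\bI)$ can be realized by a pair of strict dg-functors $\Hom(-,E)$ which preserve all quasi-isomorphisms. Such functors carry $S$-actions along automatically. The $S$-linear equivalence therefore reduces to the Yoneda lemma, and the t-structure on $\cat T(\bI)_{(S)}$ comes with it.
\end{itemize}

\subsection{A note on universes}\label{subsec:size}
We work in a universe in which $\bI$ and $\bJ$ are small; if they are only locally small, we pass to a larger one. This is harmless. By Lemma \ref{lem:resolution}, every object of $\cat T(\bI)$ or $\cat T(\bJ)$ can be built from countably many shifts of representable modules. These dg-categories are therefore essentially small, and up to quasi-equivalence they do not change when the universe is enlarged.

\subsection{Structure of the paper}
In \S\ref{sec:prelim} we fix notation and prove three elementary lemmas on modules. The closure properties of coherent modules are those of Serre \cite{Serre}. The resolutions are the usual ones for almost perfect modules; compare \cite[\S 7.2.4]{HA} and \cite[\S 5]{GLV1}.

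In \S\ref{sec:change} we compute the coextension of scalars of the opposite of any essentially small dg-category of h-projective modules (Proposition \ref{prop:coext}). This is an $S$-linear variant of To\"en's derived Morita theorem \cite{Toen}, and it replaces the comparison results of \cite[\S 4]{GLV2}. Dualizing into a bimodule which is injective on each side is a familiar device from the theory of dualizing complexes \cite{Yek}.

In \S\ref{sec:def} we prove the theorem. Condition (B) is Mathew's \emph{descendability} \cite[\S 3]{Mathew}, in the form given by Bhatt and Scholze \cite[Definition 11.18]{BS}, and Lemma \ref{lem:descent} is the standard argument that goes with it. Related descent results for almost perfect modules over ring spectra appear in \cite[\S 2.7.3]{SAG} and \cite{Mathew2}. The lifting of direct sums and idempotents is classical, cf. \cite[Appendix A]{LV}. We include proofs of what we use from these sources.

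\section{Preliminaries on dg-modules}\label{sec:prelim}

\subsection{Modules and resolutions}\label{subsec:modules}
Throughout, $\theta\colon R\to S$ is a morphism of (graded) commutative dg-rings strictly concentrated in nonpositive degrees. Dg-categories are $R$-linear unless we say otherwise, and $\otimes$ means $\otimes_R$.

A \emph{module} over a dg-category $\fa$ is a left dg-module, that is, a covariant dg-functor to complexes. The base ring plays no role in this notion, since $r\in R$ acts on $M(A)$ through $r1_A$. We write $\dgm(\fa)$ for the dg-category of modules, $\hproj(\fa)$ for its full subcategory of h-projectives, and $\D(\fa)$ for the derived category. The papers \cite{GLV1,GLV2} use right modules, so our $\D(\fa)$ is their $\D(\fa^\op)$. We denote by $\D^{\leq m}(\fa)$ the subcategory of modules with cohomology in degrees $\leq m$, and by $\D^-(\fa)$ the union of these subcategories.

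We call $\fa$ \emph{h-flat} if its hom-complexes are h-flat over $R$, and \emph{connective} if their cohomology lies in degrees $\leq0$. We use the following standard facts about a small dg-category $\fa$.
\begin{itemize}
\item Every module has an h-projective and an h-injective resolution, and $H^*(\hproj(\fa))$ is equivalent to the graded derived category of $\fa$ \cite[\S\S 3, 4]{Keller}.
\item Induction along a quasi-equivalence $\fa\to\fa'$ is a quasi-equivalence $\hproj(\fa)\to\hproj(\fa')$, whose inverse on derived categories is restriction \cite[\S 6]{Keller}.
\item There is an \emph{h-flat resolution} of $\fa$, that is, a quasi-equivalence to $\fa$ from a small h-flat dg-category \cite[\S 2]{LS}.
\item If $\fa$ is connective, the modules with cohomology in degrees $\leq0$ and those with cohomology in degrees $\geq0$ form a t-structure on $\D(\fa)$, the \emph{standard} one; cf. \cite[\S 2.1]{Amiot}.
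\end{itemize}

\subsection{Coherent modules}
Let $\fh$ be a small $H^0(R)$-linear category. A left $\fh$-module is \emph{finite free} if it is a finite direct sum of representable modules. A module $M$ is \emph{coherent} if it is finitely generated and every morphism from a finite free module to $M$ has finitely generated kernel.

\begin{lemma}\label{lem:coherent}
\leavevmode
\begin{enumerate}
\item Coherent modules are closed under kernels, cokernels and extensions, hence also under direct summands.
\item If the representable modules are coherent, then a module is coherent if and only if it is finitely presented.
\item Let $\fk\subseteq H^0(R)$ be a finitely generated ideal. A module over $\fh/\fk\fh$ is coherent if and only if it is coherent over $\fh$.
\end{enumerate}
\end{lemma}

\begin{proof}
The letters $L,L'$ denote finite free modules.

(1) A finitely generated submodule of a coherent module is clearly coherent. Let $f\colon N\to M$ be a morphism of coherent modules, and choose $L'\twoheadrightarrow N$. Then $\ker f$ is a quotient of $\ker(L'\to M)$, so it is coherent. A morphism $L\to\operatorname{coker}f$ lifts to $M$, and its kernel is then a quotient of $\ker(L\oplus L'\to M)$. So $\operatorname{coker}f$ is coherent. Finally, let $0\to M'\to M\to M''\to0$ be exact with $M'$ and $M''$ coherent. Given $g\colon L\to M$, choose $L'\twoheadrightarrow\ker(L\to M'')$. Then $\ker g$ is a quotient of $\ker(L'\to M')$, so $M$ is coherent.

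(2) This follows from (1) and the definition.

(3) Finite generation means the same over both categories. The finite free $\fh/\fk\fh$-modules are the $L/\fk L$. If $\fk M=0$, a morphism $L\to M$ is the same as a morphism $L/\fk L\to M$. The kernel of the first is an extension of the kernel of the second by the finitely generated module $\fk L$. So one kernel is finitely generated exactly when the other is.
\end{proof}

For any small dg-category $\fa$, let $\D_\coh(\fa)\subseteq\D(\fa)$ consist of the modules $M$ such that every $H^i(M)$ is coherent over $H^0(\fa)$. By Lemma \ref{lem:coherent}(1) it is a thick triangulated subcategory. We write $\D^{\leq m}_\coh(\fa)$ and $\D^-_\coh(\fa)$ for its intersections with $\D^{\leq m}(\fa)$ and $\D^-(\fa)$.

Following \cite{GLV1}, a dg-category $\fa$ is \emph{homotopically locally coherent (hlc)} if it is connective, $H^0(\fa)$ is additive and has weak cokernels, and all the $H^0(\fa)$-modules $H^i(\fa(A,-))$ are finitely presented. An additive category has weak cokernels precisely when its representable left modules are coherent. So Lemma \ref{lem:coherent}(2) gives
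\begin{equation}\label{eq:hlc}
\fa\text{ is hlc}\iff H^0(\fa)\text{ is additive and }\fa(A,-)\in\D^{\leq0}_\coh(\fa)\text{ for all }A.
\end{equation}

\begin{definition}\label{def:T}
Let $\fa$ be hlc. We let $\cat T(\fa)$ be the opposite of the full subcategory of $\hproj(\fa)$ on the modules in $\D^-_\coh(\fa)$. It is pretriangulated. The standard t-structure restricts to $\D^-_\coh(\fa)$, and we give $\cat T(\fa)$ the opposite t-structure.
\end{definition}

By Lemma \ref{lem:coherent}(2), this is the dg-category $\operatorname{hfp}(\D^-_{\mathrm{dg}}(\fa^\op))^\op$ of \cite{GLV2}, with the t-structure of \cite[Theorem 1.2]{GLV1}.

\subsection{Cell modules of finite type}
A module $P$ is a \emph{cell module of finite type} if it is the union of submodules $0=P_{-1}\subseteq P_0\subseteq P_1\subseteq\cdots$, where $P_m$ is the cone of a closed morphism $L_m[m-1]\to P_{m-1}$ and $L_m$ is a finite direct sum of representable modules. Thus $P_m/P_{m-1}=L_m[m]$. Over $R$, these are the semi-free modules described in (A); in particular they are h-flat.

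\begin{lemma}\label{lem:resolution}
Suppose that the representable $\fa$-modules lie in $\D^{\leq0}_\coh(\fa)$. Then every $M\in\D^{\leq0}_\coh(\fa)$ admits a quasi-isomorphism from a cell module of finite type.
\end{lemma}

\begin{proof}
Suppose that we have constructed $f_{m-1}\colon P_{m-1}\to M$ with cone $C\in\D_\coh^{\leq-m}(\fa)$. For $m=0$ there is nothing to construct. Choose a closed morphism $g\colon L_m[m]\to C$ which is surjective on $H^{-m}$. Its two components are a closed morphism $L_m[m-1]\to P_{m-1}$ and a null-homotopy of the composite of that morphism with $f_{m-1}$. They define $P_m$ and an extension $f_m\colon P_m\to M$ of $f_{m-1}$. The cone of $f_m$ is isomorphic to the cone of $g$, so it lies in $\D_\coh^{\leq-m-1}(\fa)$. The union of the $f_m$ has acyclic cone.
\end{proof}

\begin{lemma}\label{lem:tensor}
Let $V$ be a cell module of finite type over $R$. Let $\fa$ be any small dg-category and let $M\in\D^{\leq0}(\fa)$. Then:
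\begin{enumerate}
\item $V\otimes M\in\D^{\leq0}(\fa)$;
\item $H^0(V_0\otimes M)\to H^0(V\otimes M)$ is surjective;
\item if $M$ lies in $\D_\coh(\fa)$, so does $V\otimes M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $(V/V_m)\otimes M$ is an increasing union of iterated extensions of the $M[j]$ with $j>m$. Its cohomology therefore lies in degrees $<-m$. Taking $m=-1$ gives (1), and taking $m=0$ gives (2). We also get $H^i(V\otimes M)\cong H^i(V_m\otimes M)$ for $m>-i$. This gives (3), because $V_m\otimes M$ is a finite iterated extension of shifts of $M$.
\end{proof}

\section{Change of rings}\label{sec:change}

\subsection{Coextension of scalars}\label{subsec:coext}
We recall the definitions of \cite[\S\S 4.2, 4.4]{GLV2} in terms of left modules. For a dg-category $\fp$, a module over $S\otimes\fp$ is a $\fp$-module $F$ with an \emph{$S$-action}, that is, a morphism of dg $R$-algebras $S\to\End_\fp(F)$.

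Let $\cat A$ be an essentially small dg-category, and choose an h-flat resolution $\fp\to\cat A^\op$. The \emph{coextension of scalars} $\cat A_{(S)}$ is the full $S$-linear subcategory of $\hproj(S\otimes\fp)$ on the modules $F$ which, as $\fp$-modules, are quasi-isomorphic to some $\fp(X,-)$. We call the image of $X$ in $\cat A$ the \emph{underlying object} of $F$.

Let $\cat B$ be an $S$-linear dg-category. An $R$-linear \emph{quasi-functor} $\cat B\to\cat A$ is given by an $R$-linear dg-functor $G\colon\cat B\to\dgm(\fp)$ whose values are quasi-isomorphic to representable modules. Each $G(M)$ has the $S$-action $s\mapsto G(s1_M)$. The $S$-linear quasi-functor $\widehat G\colon\cat B\to\cat A_{(S)}$ \emph{induced} by $G$ is the bimodule
\[
\widehat G(F,M)=\Hom_{S\otimes\fp}(F,G(M)),\qquad F\in\cat A_{(S)},\quad M\in\cat B.
\]
The module $\widehat G(-,M)$ is represented, up to quasi-isomorphism, by an h-projective resolution of $G(M)$. So $H^*(\widehat G)$ is the functor $M\mapsto G(M)$, with values in the graded derived category of $S\otimes\fp$. One calls $\widehat G$ a \emph{quasi-equivalence} if $H^*(\widehat G)\colon H^*(\cat B)\to H^*(\cat A_{(S)})$ is an equivalence.

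If $\cat A$ has a t-structure, then $(\cat A_{(S)})_{\leq0}$ and $(\cat A_{(S)})_{\geq0}$ consist of the modules whose underlying object lies in $\cat A_{\leq0}$ and $\cat A_{\geq0}$, respectively. We do not assume that these subcategories form a t-structure. In our case this will follow from the proof of Theorem \ref{thm:main}.

\subsection{Coextension of scalars for categories of modules}

\begin{proposition}\label{prop:coext}
Let $\fa$ be a small h-flat dg-category, and let $\cat P\subseteq\hproj(\fa)$ be an essentially small full subcategory. Let $\cat P_S\subseteq\hproj(S\otimes\fa)$ be the full subcategory of modules whose restriction to $\fa$ is quasi-isomorphic to an object of $\cat P$. Then restriction defines an $R$-linear quasi-functor $G\colon\cat P_S^\op\to\cat P^\op$, and
\[
\widehat G\colon\cat P_S^\op\longrightarrow(\cat P^\op)_{(S)}
\]
is an $S$-linear quasi-equivalence. The underlying object of the image of $M$ is the restriction of $M$ to $\fa$.
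\end{proposition}

\begin{proof}
Let $q\colon\fp\to\cat P$ be an h-flat resolution. The assignment $(A,X)\mapsto(qX)(A)$ is a module over $\fa\otimes\fp$. Choose an h-injective resolution $E$ of this module, and put $E_X=E(-,X)$. We have quasi-isomorphisms $qX\to E_X$ which are dg-natural in $X$. For an $\fa$-module $M$ and a $\fp$-module $F$, define
\[
M^*(X)=\Hom_\fa(M,E(-,X)),\qquad F^*(A)=\Hom_\fp(F,E(A,-)).
\]
These are contravariant $R$-linear dg-functors between $\dgm(\fa)$ and $\dgm(\fp)$.

\emph{Step 1: both functors preserve quasi-isomorphisms.} By the Yoneda lemma,
\[
M^*(X)=\Hom_{\fa\otimes\fp}(M\otimes\fp(X,-),E).
\]
If $M$ is acyclic, then so is $M\otimes\fp(X,-)$, because $\fp$ is h-flat. Since $E$ is h-injective, $M^*$ is then acyclic. The same argument applies to $F^*$, because $\fa$ is h-flat. Taking cones gives the claim.

\emph{Step 2: biduality.} Evaluation, $x\mapsto(\varphi\mapsto(-1)^{|x||\varphi|}\varphi(x))$, defines closed dg-natural transformations $\ev_M\colon M\to M^{**}$ and $\ev_F\colon F\to F^{**}$. They satisfy $(\ev_F)^*\circ\ev_{F^*}=1$. Call a module \emph{reflexive} if its evaluation map is a quasi-isomorphism. By Step 1, reflexivity is invariant under quasi-isomorphism, and $F^*$ is reflexive whenever $F$ is.

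Take $F=\fp(X,-)$. Then $F^*=E_X$ by the Yoneda lemma, and the component of $\ev_F$ at $Y$ is the top arrow of the commutative square
\[
\begin{tikzcd}
\fp(X,Y) \arrow[r] \arrow[d,"q"'] & \Hom_\fa(E_X,E_Y) \arrow[d] \\
\Hom_\fa(qX,qY) \arrow[r] & \Hom_\fa(qX,E_Y).
\end{tikzcd}
\]
The other three arrows are quasi-isomorphisms: the left one by the choice of $q$, the bottom one because $qX$ is h-projective, and the right one by Step 1. Hence $\fp(X,-)$ is reflexive, and so are $E_X$ and $qX$. Moreover, the two functors interchange $qX$ and $\fp(X,-)$ up to quasi-isomorphism.

\emph{Step 3: $S$-actions.} An $S$-action on a module gives, by functoriality, an action of $S^\op=S$ on its dual. So both functors lift to contravariant $S$-linear dg-functors between $\dgm(S\otimes\fa)$ and $\dgm(S\otimes\fp)$. The evaluation maps commute with the actions, since they are dg-natural.

Whether a morphism is a quasi-isomorphism does not depend on the action. By Step 1, the lifted functors therefore pass to the graded derived categories. By Step 2, they give mutually inverse anti-equivalences between the following two full subcategories:
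\begin{itemize}
\item the $(S\otimes\fa)$-modules which are quasi-isomorphic over $\fa$ to some $qX$;
\item the $(S\otimes\fp)$-modules which are quasi-isomorphic over $\fp$ to some $\fp(X,-)$.
\end{itemize}
Up to equivalence, these are $H^*(\cat P_S)$ and $H^*((\cat P^\op)_{(S)})$.

Now put $G(M)=M^*$ for $M\in\cat P_S$. We have $G(M)(Y)=\mathbb R\!\Hom_\fa(M,qY)$, so $G$ is the restriction quasi-functor. We have just shown that $H^*(\widehat G)$ is an equivalence. Finally, if $M$ is quasi-isomorphic to $qX$ over $\fa$, then $M^*$ is quasi-isomorphic to $\fp(X,-)$ over $\fp$. This is the last assertion.
\end{proof}

\section{Derived deformations}\label{sec:def}

\subsection{Setup}
The following notions are those of \cite[\S 5.1]{GLV2}.

\begin{definition}
A \emph{left derived deformation} of an $S$-linear dg-category $\bJ$ is an $R$-linear dg-category $\bI$ with an $S$-linear quasi-equivalence $S\lotimes\bI\cong\bJ$. Here $S\lotimes\bI=S\otimes\fa$ for an h-flat resolution $\fa\to\bI$.

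A \emph{derived deformation} of an $S$-linear dg-category $\cat B$ with a t-structure is an $R$-linear dg-category $\cat A$ with a t-structure, together with an $R$-linear quasi-functor $G\colon\cat B\to\cat A$ such that $\widehat G\colon\cat B\to\cat A_{(S)}$ is a t-exact quasi-equivalence.
\end{definition}

Let $K\xrightarrow{\iota}R\xrightarrow{\theta}S\to K[1]$ be a distinguished triangle in $\D(R)$. Write $\iota_j\colon K^{\otimes j}\to R$ for the $j$-th derived tensor power of $\iota$, with $\iota_0=1_R$. Our assumptions on $\theta$ read:
\begin{enumerate}
\item[(A)] $K$ is isomorphic in $\D(R)$ to a cell module of finite type;
\item[(B)] $\iota_n=0$ for some $n\geq1$.
\end{enumerate}
The assumptions in \cite[\S 5.3.1]{GLV2} are the following.
\begin{enumerate}
\item[(i)] $\theta$ is surjective.
\item[(ii)] The ring $H^0(R)$ is coherent, each $H^i(R)$ is finitely presented over it, and the same holds for $S$.
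\item[(iii)] Each $H^i(S)$ is finitely presented over $H^0(R)$.
\item[(iv)] The dg-ideal $(\ker\theta)^n$ is acyclic for some $n\geq1$.
\item[(v)] Each $H^i((\ker\theta)^j)$ with $1\leq j<n$ is finitely presented over $H^0(R)$.
\end{enumerate}

\begin{lemma}\label{lem:hypotheses}
Conditions \textup{(i)--(iv)} imply \textup{(A)} and \textup{(B)}.
\end{lemma}

\begin{proof}
By (i) we may take $K=\ker\theta$, which lies in $\D^{\leq0}(R)$. By (ii) and (iii), both $R$ and $S$ lie in $\D_\coh(R)$, and hence so does $K$. Lemma \ref{lem:resolution} gives a resolution $V\to K$ by a cell module of finite type, which proves (A). The morphism $\iota_n$ is represented by the multiplication map $V^{\otimes n}\to R$. This map factors through $(\ker\theta)^n$, which is acyclic by (iv). This proves (B).
\end{proof}

\begin{remark}
Thus (v) is superfluous. Conditions (A) and (B) depend only on the quasi-isomorphism class of $\theta$, and they do not require $R$ or $S$ to be coherent. Condition (B) cannot be omitted. Indeed, for a field $k$, the morphism $k[u]\to k$ with $|u|=-2$ satisfies (A). The one-object dg-category $k[u,u^{-1}]$ is then a left derived deformation of the zero category, and it is not connective.
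\end{remark}

\subsection{Statement of the main results}
From now on we assume (A) and (B).

\begin{proposition}\label{prop:lifting}
Let $\fa$ be a small h-flat dg-category such that $\fb=S\otimes\fa$ is hlc. Then:
\begin{enumerate}
\item a $\fb$-module lies in $\D_\coh(\fb)$ if and only if its restriction lies in $\D_\coh(\fa)$;
\item $\fa$ is hlc;
\item if $H^0(\fb)$ is Karoubian, so is $H^0(\fa)$.
\end{enumerate}
\end{proposition}

The proof is given in \S\ref{subsec:proof}. We first deduce the main theorem.

\begin{theorem}\label{thm:main}
Let $\bJ$ be an $S$-linear hlc dg-category with $H^0(\bJ)$ Karoubian, and let $\bI$ be a left derived deformation of $\bJ$. Then $\bI$ is hlc, $H^0(\bI)$ is Karoubian, and restriction of modules makes $\cat T(\bI)$ a derived deformation of $\cat T(\bJ)$.
\end{theorem}

\begin{proof}
All the notions involved are invariant under quasi-equivalence (\S\ref{subsec:modules}). We may therefore assume that $\bI=\fa$ is h-flat and that $\bJ=\fb=S\otimes\fa$. The first two assertions are then parts (2) and (3) of Proposition \ref{prop:lifting}.

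Apply Proposition \ref{prop:coext} to $\cat P=\cat T(\fa)^\op$, which is essentially small by Lemma \ref{lem:resolution}. Restriction from $\fb$ to $\fa$ does not change the degrees in which cohomology vanishes. Together with Proposition \ref{prop:lifting}(1), this shows that $\cat P_S=\cat T(\fb)^\op$. So restriction induces an $S$-linear quasi-equivalence
\[
\widehat G\colon\cat T(\fb)\xrightarrow{\ \sim\ }\cat T(\fa)_{(S)}.
\]
In particular $\cat T(\fa)_{(S)}$ is pretriangulated.

A module $M$ lies in $\cat T(\fb)_{\leq0}$ if and only if its restriction lies in $\cat T(\fa)_{\leq0}$, since both conditions say that $H^i(M)=0$ for $i<0$. That restriction is the underlying object of the image of $M$ under $\widehat G$. Hence $\widehat G$ identifies $\cat T(\fb)_{\leq0}$ with $(\cat T(\fa)_{(S)})_{\leq0}$. In the same way, it identifies $\cat T(\fb)_{\geq0}$ with $(\cat T(\fa)_{(S)})_{\geq0}$. These two subcategories of $\cat T(\fa)_{(S)}$ therefore form a t-structure, and $\widehat G$ is t-exact.
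\end{proof}

\subsection{The proof of Proposition \ref{prop:lifting}}\label{subsec:proof}

\begin{lemma}\label{lem:descent}
Let $\cat C\subseteq\D(\fa)$ be a strictly full subcategory which is closed under extensions, direct summands and $K\lotimes-$. If $S\lotimes M\in\cat C$, then $M\in\cat C$.
\end{lemma}

\begin{proof}
Let $C_j$ be the cone of $\iota_j\lotimes M\colon K^{\otimes j}\lotimes M\to M$. The octahedral axiom, applied to $\iota_{j+1}=\iota_j\circ(1\otimes\iota)$, gives distinguished triangles
\[
K^{\otimes j}\lotimes S\lotimes M\longrightarrow C_{j+1}\longrightarrow C_j\longrightarrow.
\]
The left-hand terms lie in $\cat C$, and $C_0=0$. By induction, $C_n\in\cat C$. Since $\iota_n=0$, the module $M$ is a direct summand of $C_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lifting}]
By (A) we may assume that $K$ is a cell module of finite type. By Lemmas \ref{lem:coherent}(1) and \ref{lem:tensor}, both $\D^{\leq0}(\fa)$ and $\D^{\leq0}_\coh(\fa)$ satisfy the hypotheses of Lemma \ref{lem:descent}. Since $\fa$ is h-flat, $S\lotimes\fa(A,-)$ is the restriction of $\fb(A,-)$.

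\emph{Step 1: connectivity.} The restriction of $\fb(A,-)$ lies in $\D^{\leq0}(\fa)$. By Lemma \ref{lem:descent}, so does $\fa(A,-)$.

\emph{Step 2: the homotopy category.} Put $\fh=H^0(\fa)$. Let $x_1,\dots,x_r\in H^0(R)$ be the images under $\iota$ of the generators of $K_0=R^r$, and let $\fk$ be the ideal that they generate. Any product of $n$ of the $x_i$ lies in the image of $H^0(\iota_n)$, so $\fk^n=0$. Consider the triangle
\[
K\otimes\fa(A,-)\longrightarrow\fa(A,-)\longrightarrow\fb(A,-)\longrightarrow.
\]
By Step 1 and Lemma \ref{lem:tensor}(1),(2), it yields an exact sequence
\[
\fh(A,-)^r\xrightarrow{(x_1,\dots,x_r)}\fh(A,-)\longrightarrow H^0(\fb)(A,-)\longrightarrow0.
\]
Thus $H^0(\fb)=\fh/\fk\fh$, and assertion (1) follows from Lemma \ref{lem:coherent}(3).

\emph{Step 3: coherence.} By \eqref{eq:hlc} and assertion (1), the restriction of $\fb(A,-)$ lies in $\D^{\leq0}_\coh(\fa)$. By Lemma \ref{lem:descent}, so does $\fa(A,-)$.

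\emph{Step 4: direct sums and idempotents.} Let $P$ be a projective $\fh$-module such that $P/\fk P$ is representable over $\fh/\fk\fh$. We claim that $P$ is representable. Choose $u\colon\fh(A,-)\to P$ which is an isomorphism modulo $\fk$. Its cokernel $N$ satisfies $N=\fk N=\dots=\fk^nN=0$. Hence $u$ is surjective, and so it splits. Its kernel $N'$ then satisfies $N'=\fk N'$, so it vanishes too. This proves the claim.

A linear category is additive if and only if all finite direct sums of representable modules are representable. Its idempotents split if and only if all direct summands of representable modules are representable. Modules of either kind are projective, and they remain of the same kind modulo $\fk$. By the claim, each of the two properties therefore passes from $H^0(\fb)$ to $H^0(\fa)$. Additivity, together with Step 3 and \eqref{eq:hlc}, proves (2). The splitting of idempotents proves (3).
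\end{proof}

\end{document}
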